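\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
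\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\hA}{\hat{\boldsymbol{A}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the Poisson cluster limit for the extreme eigenvalues of $m$-dependent heavy-tailed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basrak, Cho, Heiny and Jung showed that the extreme eigenvalues of Wigner and sample covariance matrices built from an $m$-dependent regularly varying field of index $\alpha\in(0,4)$ converge to a Poisson cluster process. We give a short, elementary proof which treats both ensembles and all $\alpha$ together. It consists of one truncation, one trace moment of fixed order, a union bound and a telescoping product. No limit theorem for random matrices or for clusters of extremes is assumed. We also correct a factor $2$ in the stated intensity for Wigner matrices.
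\end{abstract}

\section{Introduction}

The behavior of the largest eigenvalues of a symmetric matrix with i.i.d.\ entries in its upper triangle is decided by the tail of a generic entry $X$. For centered entries with $x^4\,\PP(|X|>x)\to0$, the fluctuations are of Tracy--Widom type \cite{Sos99,LY}. Suppose instead that
\begin{equation}\label{eq:tail}
\bF(x):=\PP(|X|>x)=x^{-\alpha}L(x)\,,\qquad 0<\alpha<4\,,
\end{equation}
with $L$ slowly varying. Then the largest eigenvalues follow the largest entries and are asymptotically Poisson. This is due to Soshnikov \cite{Sos04} for $\alpha<2$, and to Auffinger, Ben Arous and P\'ech\'e \cite{ABP} for centered entries and $2\le\alpha<4$. For the boundary case $\alpha=4$, see \cite{Dia,Han}.

Dependent entries were first studied in linear models. Sample covariance matrices of linear processes are treated in \cite{DPS,DHMX}, and the top eigenvalue of a symmetric matrix built from a linear field with $\alpha<1$ in \cite{CHR}. Basrak, Cho, Heiny and Jung \cite{BCHJ} then considered arbitrary stationary $m$-dependent regularly varying fields. Here large entries come in clusters, and each cluster contributes its singular values to the spectrum.

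The proof in \cite{BCHJ}, which is the only one we know of, cuts the matrix into blocks of growing size. It imports from \cite{BP} a Poisson limit theorem for these blocks, in a space of arrays modulo shifts. For $\alpha\ge2$ it truncates at two levels. Entries below the lower level are handled by traces of powers of order at least $\log n$, through an extension of the path counting of \cite{ABP}. Entries between the two levels need a further analysis of the possible configurations of blocks. The range $\alpha<2$ and the sample covariance matrices are given separate arguments.

\subsection{Model and notation}

We call the elements $s=(i,j)$ of $\ZZ^2$ \emph{sites}, order them lexicographically, and put $|s|=\max(|i|,|j|)$. Fix an integer $m\ge0$ and let $\Lambda=\{t\in\ZZ^2:|t|\le m\}$.

Let $\bX=(X_s)_{s\in\ZZ^2}$ be a real stationary field whose generic entry $X$ satisfies \eqref{eq:tail}. (A stationary field on $\mathbb{N}^2$ extends to one on $\ZZ^2$.) We assume that $\bX$ is \emph{$m$-dependent}: the families $(X_s)_{s\in S}$ and $(X_t)_{t\in T}$ are independent if $|s-t|>m$ for all $s\in S$, $t\in T$. Take $a_n$ with $n\bF(a_n)\to1$, and integers $p=p_n$ with $p/n\to\gamma\in(0,\infty)$. The Wigner matrix and the data matrix are
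\begin{equation}\label{eq:matrices}
\hA=\big(X_{i\wedge j,\,i\vee j}/a_{n^2}\big)_{1\le i,j\le n}\,,\qquad
\bA=\big(X_{ij}/a_{np}\big)_{1\le i\le p,\ 1\le j\le n}\,,
\end{equation}
and $\bA\bA'$ is the sample covariance matrix.

Eigenvalues $\lambda_j(\cdot)$ and singular values $\sigma_j(\cdot)$ are listed in decreasing order, and $\|\cdot\|$ is the spectral norm. For a symmetric matrix $\bM$ we write $\Tr f(\bM)=\sum_jf(\lambda_j(\bM))$. A finitely supported array on $\ZZ^2$ is regarded as a matrix; shifting it or padding it with zeros does not change its nonzero singular values. Points at $0$ are discarded from all point processes.

\subsection{Aim and outline}

Our aim is a direct proof of the main result of \cite{BCHJ}:
\begin{center}
\emph{the extreme eigenvalues of $\hA$ and of $\bA\bA'$ converge to Poisson cluster processes.}
\end{center}
Section~\ref{sec:fields} describes the ingredients of the limit. The precise statements, Theorems~\ref{thm:wigner} and~\ref{thm:cov}, are in Section~\ref{sec:results}, and they are proved in Sections~\ref{sec:proof} and~\ref{sec:proofcov}.

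Here is the idea. We truncate the normalized entries only once, at a level $\delta=n^{-\kappa}$ with $\kappa>0$ small. The entries above this level are so few that different clusters use different rows and columns. The entries below it are bounded by $\delta$ and, because $\alpha<4$, have variance at most $\delta^2/n$. We only need the norm of the small part to be $o(1)$, so we can afford to overestimate it by a small power of $n$. A trace moment of \emph{fixed} order, with the crudest count of walks, is therefore enough. Dependence does not enter this count, since the small part is a sum of $(m+1)^2$ matrices with independent entries. Finally, each cluster lies in a window of fixed size, which lets us compute the Laplace functional by hand.

The tools themselves are known. Combining truncation with eigenvalue perturbation is the strategy of \cite{ABP,BCHJ}. That very large entries do not share a row was observed in \cite{Sos04}, and our level is of the same kind as the upper level in \cite{BCHJ}; see also \cite[Section~2]{Han}. The count of walks is Wigner's, and its use for rough norm bounds is standard \cite[Section~2.3]{Tao}; for correlated entries see \cite{Rek}. Splitting an $m$-dependent family into residue classes goes back at least to Hoeffding \cite{Hoe}. Marking a cluster by its first exceedance is the anchoring of \cite{BP}, and our telescoping estimate is a Laplace transform version of the bound in \cite{AGG}, in the spirit of \cite[Section~2]{BP}. Our contribution is to notice that everything below the upper level can be discarded in one elementary step, and that growing blocks are unnecessary.

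\section{Background: the tail field}\label{sec:fields}

The field $\bX$ is \emph{regularly varying} with index $\alpha$ if its finite-dimensional distributions are multivariate regularly varying with that index. We use the following standard equivalent form of this hypothesis; see \cite{BS} and \cite[Section~3]{BP}. There is a \emph{tail field} $\bY=(Y_t)_{t\in\ZZ^2}$ such that, in the sense of finite-dimensional distributions,
\begin{equation}\label{eq:tailfield}
\mathcal{L}\big(\bX/x\ \big|\ |X_0|>x\big)\Longrightarrow\mathcal{L}(\bY)\,,\qquad x\to\infty\,,
\end{equation}
where $\PP(|Y_0|>v)=v^{-\alpha}$ for $v\ge1$ and $|Y_0|$ is independent of $\bY/|Y_0|$. In particular, no $|Y_t|$ has an atom in $(0,\infty)$.

If $|s-t|>m$ and $\eta>0$, then
\[
\PP\big(|X_s|>\eta x,\ |X_t|>\eta x\ \big|\ |X_0|>x\big)\le\bF(\eta x)^2/\bF(x)\to0\,.
\]
So the support of $\bY$ almost surely has diameter at most $m$. It lies in $\Lambda$ and fits in an $(m+1)\times(m+1)$ square.

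Let $\tau_v(\bx)$ be the first site $t$ with $|x_t|>v$, when there is one. As in \cite{BCHJ}, define
\begin{equation}\label{eq:theta}
\theta=\PP(\tau_1(\bY)=0)\,,\quad
\mathcal{L}(\bZ)=\mathcal{L}\big(\bY\mid\tau_1(\bY)=0\big)\,,\quad
L_Z=\max_t|Z_t|\,,\quad \bQ=\bZ/L_Z\,.
\end{equation}
The next lemma is known \cite{BP}. To keep the paper self-contained we derive it, together with the time-change formula \eqref{eq:timechange} of \cite{BS,PS} on which it rests.

\begin{lemma}\label{lem:polar}
We have $\theta>0$. Moreover, $\PP(L_Z>v)=v^{-\alpha}$ for $v\ge1$, and $L_Z$ is independent of the singular values of $\bQ$.
\end{lemma}

\begin{proof}
Let $t\in\ZZ^2$ and $v\ge1$, and let $G$ be a bounded continuous function of finitely many coordinates. Compute the limit of $\EE[G(\bX/x);\,|X_0|>x,\,|X_t|>vx]/\bF(x)$ from \eqref{eq:tailfield} in two ways, conditioning on $|X_0|>x$ or on $|X_t|>vx$. By stationarity and the absence of atoms,
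\begin{equation}\label{eq:timechange}
\EE\big[G(\bY);\,|Y_t|>v\big]=v^{-\alpha}\,\EE\big[G\big((vY_{s-t})_s\big);\,v|Y_{-t}|>1\big]\,.
\end{equation}
This identifies two finite measures, so it holds for all bounded measurable $G$.

Taking $v=1$ and $G=\ind{\tau_1=t}$ gives $\PP(\tau_1(\bY)=t)\le\theta$. Summing over $t\in\Lambda$ shows that $\theta>0$. Next let $g(\bx)$ be a bounded measurable function of the singular values of $\bx/\max_s|x_s|$; it is invariant under shifts and scaling. Taking $G=g\,\ind{\tau_1=0,\ \tau_v=t}$ gives
\[
\EE\big[g(\bY);\,\tau_1(\bY)=0,\ \tau_v(\bY)=t\big]
=v^{-\alpha}\,\EE\big[g(\bY);\,\tau_{1/v}(\bY)=-t,\ \tau_1(\bY)=0\big]\,.
\]
Sum over $t$ and divide by $\theta$ to get $\EE[g(\bQ);\,L_Z>v]=v^{-\alpha}\,\EE g(\bQ)$.
\end{proof}

\section{Results for $m$-dependent matrices}\label{sec:results}

For $c>0$, let $P_1>P_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity
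\begin{equation}\label{eq:intensity}
c\,\theta\,\alpha y^{-\alpha-1}\,dy\,.
\end{equation}
Let $\bQ_1,\bQ_2,\dots$ be i.i.d.\ copies of $\bQ$, independent of $(P_i)$, and put $\sigma_{(i,j)}=\sigma_j(\bQ_i)$. Spaces of point measures carry the vague topology.

\subsection{Extreme eigenvalues of Wigner matrices}

Let $N_n^+$ and $N_n^-$ be the point processes of the positive and of the negative eigenvalues of $\hA$.

\begin{theorem}[{cf.\ \cite[Theorem~3.1]{BCHJ}}]\label{thm:wigner}
Suppose that $\bX$ is stationary, $m$-dependent and regularly varying with index $\alpha\in(0,4)$, and that $\EE X=0$ in case $\alpha\ge2$. Then, with $c=1/2$ in \eqref{eq:intensity},
\[
(N_n^+,N_n^-)\cid\Big(\sum_{i=1}^\infty\sum_{j=1}^{m+1}\delta_{P_i\sigma_{(i,j)}}\,,\ \sum_{i=1}^\infty\sum_{j=1}^{m+1}\delta_{-P_i\sigma_{(i,j)}}\Big)\,,\qquad n\to\infty\,,
\]
as point processes on $(0,\infty]$ and $[-\infty,0)$, and hence also on $(0,\infty)$ and $(-\infty,0)$.
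\end{theorem}

Since $1\le\sigma_{(i,1)}\le m+1$, the limit has infinitely many points, but only finitely many above any positive level. By the continuous mapping theorem, the $K$ largest eigenvalues therefore converge jointly in law to its $K$ largest points, for each fixed $K$. For $K=1$ this reads
\begin{equation}\label{eq:frechet}
\PP\big(\lambda_1(\hA)\le x\big)\to\exp\big(-\tfrac12\,\theta\,\EE\|\bQ\|^\alpha\,x^{-\alpha}\big)\,,\qquad x>0\,.
\end{equation}

\begin{remark}\label{rem:half}
The arXiv version of \cite[Theorem~3.1]{BCHJ} is printed with $c=1$. This is a slip of normalization: $\hA$ is scaled by $a_{n^2}$ but uses only $n(n+1)/2$ entries of the field. The factor $1/2$ does appear in the discussion of i.i.d.\ entries in \cite[Section~4.1.1]{BCHJ}. If $a_{n^2}$ is replaced by $a_{n(n+1)/2}\sim2^{-1/\alpha}a_{n^2}$, as in \cite{Sos04,ABP}, then Theorem~\ref{thm:wigner} gives exactly the printed limit.
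\end{remark}

\subsubsection{Elements of the proof}

We use three textbook facts.
\begin{itemize}
\item[(F1)] Weyl's inequality: $|\lambda_j(\bM_1)-\lambda_j(\bM_2)|\le\|\bM_1-\bM_2\|$ for symmetric matrices.
\item[(F2)] The nonzero eigenvalues of $\left(\begin{smallmatrix}0&\bB\\ \bB'&0\end{smallmatrix}\right)$ are the nonzero numbers $\pm\sigma_j(\bB)$, with multiplicity.
\item[(F3)] Point processes $N_n$ on $[-\infty,\infty]\setminus\{0\}$ converge in law to $N$ if $\EE e^{-N_n(f)}\to\EE e^{-N(f)}$ for every continuous $f:[-\infty,\infty]\to[0,\infty)$ vanishing near $0$. A Poisson process $N$ with intensity $\mu$ satisfies $\EE e^{-N(g)}=\exp(-\int(1-e^{-g})\,d\mu)$ for measurable $g\ge0$. See \cite[Chapter~3]{Res}.
\end{itemize}

The shape of the region filled by the field plays no role in the proof. Leaving it free will give us the sample covariance case at no cost. Let $d=d_n\to\infty$, $b=b_n>0$ and $D=D_n\subseteq\{(i,j):1\le i\le j\le d\}$. Write $D^\circ$ for the set of sites at distance greater than $m+1$ from $\ZZ^2\setminus D$, and assume that
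\begin{equation}\label{eq:domain}
|D|\asymp d^2\,,\qquad|D\setminus D^\circ|=O(d)\,,\qquad|D|\,\bF(b)\to c\in(0,\infty)\,.
\end{equation}
Let $\bH$ be the symmetric $d\times d$ matrix whose upper triangle has entries $X_s/b$ for $s\in D$ and $0$ elsewhere.

\begin{proposition}\label{prop:main}
Let $\bX$ be as in Theorem~\ref{thm:wigner} and assume \eqref{eq:domain}. Then, with the same $c$ in \eqref{eq:intensity},
\[
\sum_{i=1}^d\delta_{\lambda_i(\bH)}\cid N:=\sum_{i=1}^\infty\sum_{j=1}^{m+1}\big(\delta_{P_i\sigma_{(i,j)}}+\delta_{-P_i\sigma_{(i,j)}}\big)\qquad\text{on }[-\infty,\infty]\setminus\{0\}\,.
\]
\end{proposition}

\subsection{Extreme eigenvalues of sample covariance matrices}

\begin{theorem}[{\cite[Theorem~3.5]{BCHJ}}]\label{thm:cov}
Let $\bX$ be as in Theorem~\ref{thm:wigner}. Then, with $c=1$ in \eqref{eq:intensity},
\[
\sum_{i=1}^p\delta_{\sigma_i(\bA)}\cid\sum_{i=1}^\infty\sum_{j=1}^{m+1}\delta_{P_i\sigma_{(i,j)}}
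\qquad\text{and}\qquad
\sum_{i=1}^p\delta_{\lambda_i(\bA\bA')}\cid\sum_{i=1}^\infty\sum_{j=1}^{m+1}\delta_{P_i^2\sigma_{(i,j)}^2}
\]
as point processes on $(0,\infty]$, and hence also on $(0,\infty)$.
\end{theorem}

\subsection{Examples}

Two known cases serve as checks on the constant in Remark~\ref{rem:half}.

\medskip\noindent\textbf{Independent entries.}
Here $\theta=\|\bQ\|=1$, and the limit in \eqref{eq:frechet} is $\exp(-x^{-\alpha}/2)$. After the change of normalization this is \cite[Corollary~1]{ABP}.

\medskip\noindent\textbf{Moving averages.}
Let $X_{ij}=\sum_{k,l=0}^mh_{kl}\,\zeta_{i-k,j-l}$, where $\bh=(h_{kl})\ne0$ and the $\zeta_s$ are i.i.d., regularly varying with index $\alpha$, and centered if $\alpha\ge2$. Then $\theta=\max|h_{kl}|^\alpha/\sum|h_{kl}|^\alpha$, and $\bQ$ is a shift of $\pm\bh/\max|h_{kl}|$; see \cite[Section~3.3]{BCHJ}. The limit in \eqref{eq:frechet} becomes
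\[
\exp\Big(-\frac{\|\bh\|^\alpha}{2\sum|h_{kl}|^\alpha}\,x^{-\alpha}\Big)\,.
\]
For positive noise and $\alpha<1$ this agrees, after rescaling, with \cite[Theorem~1.1]{CHR}.

\section{Proof of Theorem~\ref{thm:wigner}}\label{sec:proof}

The theorem is the case $d=n$, $D=\{(i,j):1\le i\le j\le n\}$, $b=a_{n^2}$ of Proposition~\ref{prop:main}. Indeed, \eqref{eq:domain} then holds with $c=1/2$, and restricting a point measure to the two half-lines is a continuous operation. We now prove the proposition.

\subsection{The truncation level}

By \eqref{eq:tail} and \eqref{eq:domain}, $b=d^{2/\alpha+o(1)}$. Since $\alpha<4$, we can fix $r$ with
\[
\alpha/2<r<\min(\alpha,1)\quad\text{if }\alpha<2\,,\qquad\qquad\alpha/2<r<2\quad\text{if }\alpha\ge2\,.
\]
In both cases $\EE|X|^r<\infty$. Fix $\kappa\in(0,1/8)$ with $2\kappa<2r/\alpha-1$, and put
\[
\delta=d^{-\kappa}\,,\qquad q=\bF(\delta b)=d^{\alpha\kappa-2+o(1)}\,.
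\]
Since $d\,\EE|X/b|^r=d^{1-2r/\alpha+o(1)}$ and $2\alpha\kappa<1$, we have
\begin{equation}\label{eq:level}
\EE|X/b|^r\le\delta^2/d\quad\text{for large $n$}\,,\qquad\text{and}\qquad d^3q^2\to0\,.
\end{equation}
Write $\bH=\bH^<+\bH^>$, where $\bH^>$ retains the entries of modulus greater than $\delta$.

\subsection{Spectral norm of $\bH^<$}

\begin{lemma}\label{lem:small}
We have $\|\bH^<\|\cip0$.
\end{lemma}

\begin{proof}
Let $\xi=(X/b)\ind{|X|\le\delta b}$. As $|\xi|\le1$ and $r<2$, \eqref{eq:level} gives $\EE\xi^2\le\EE|\xi|^r\le\delta^2/d$. If $\alpha<2$, then $r<1$ and likewise $|\EE\xi|\le\delta^2/d$. If $\alpha\ge2$, then $1<r<2$ and $\EE X=0$, so
\[
|\EE\xi|\le\EE\big[|X/b|;\,|X/b|>\delta\big]\le\delta^{1-r}\,\EE|X/b|^r\le\delta/d\,.
\]
In both cases $\|\EE\bH^<\|\le d\,|\EE\xi|\le\delta\to0$.

Sort the sites $(i,j)\in D$ by the residues of $i$ and $j$ modulo $m+1$. Distinct sites of one class are more than $m$ apart. This writes $\bH^<-\EE\bH^<$ as a sum of $(m+1)^2$ symmetric matrices, each with independent centered entries in its upper triangle. It suffices to bound the norm of one of them, say $\bW$. Its entries are bounded by $2\delta$ and have variance at most $\delta^2/d$. Hence
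\[
|\EE W_{ij}^\ell|\le(2\delta)^\ell/d\qquad\text{for all }\ell\ge1\,.
\]

Fix an integer $k>1/(2\kappa)$ and expand
\[
\EE\|\bW\|^{2k}\le\EE\Tr\bW^{2k}=\sum_{i_1,\dots,i_{2k}=1}^d\EE\big[W_{i_1i_2}W_{i_2i_3}\cdots W_{i_{2k}i_1}\big]\,.
\]
A walk through $v$ distinct vertices uses at least $v-1$ distinct undirected edges. By independence, its term has modulus at most $(2\delta)^{2k}d^{1-v}$. There are at most $d^vv^{2k}$ such walks, so
\[
\EE\|\bW\|^{2k}\le d\,(2\delta)^{2k}\sum_{v=1}^{2k}v^{2k}=O(d^{1-2k\kappa})\to0\,.\qedhere
\]
\end{proof}

\subsection{Analysis of $\bH^>$}

Call a site $s\in D$ \emph{large} if $|X_s|>\delta b$. For a set $C$ of sites, let $\bB_C$ be the array equal to $X_s/b$ on $C$ and to $0$ elsewhere.

\begin{lemma}\label{lem:large}
There are events $\Omega_n$ with $\PP(\Omega_n)\to1$ on which the following hold.
\begin{itemize}
\item[(i)] All large sites lie in $D^\circ$, and ``$|s-t|\le m$'' is an equivalence relation on them. We call its classes \emph{clusters}.
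\item[(ii)] The nonzero eigenvalues of $\bH^>$ are, with multiplicity, the nonzero numbers $\pm\sigma_j(\bB_C)$, where $C$ runs through the clusters and $1\le j\le m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a pair $s,t\in D$ \emph{bad} if $|s-t|>m$ and one of the two coordinates of $s$ is within $2m$ of one of the two coordinates of $t$. There are $O(d^3)$ bad pairs, and by $m$-dependence each consists of two large sites with probability $q^2$. Let $\Omega_n$ be the event that no site of $D\setminus D^\circ$ is large and no two large sites form a bad pair. By \eqref{eq:domain} and \eqref{eq:level},
\[
\PP(\Omega_n^c)=O(dq+d^3q^2)\to0\,.
\]

Work on $\Omega_n$. Two large sites within distance $2m$ are within distance $m$, as otherwise they would form a bad pair. This gives transitivity and proves (i).

Let $R_C$ and $K_C$ be the sets of row indices and of column indices of a cluster $C$. Each has at most $m+1$ elements. They are disjoint: if $(i,j),(k,l)\in C$, then $j-i>m$ because $(i,j)\in D^\circ$, and so $l\ge j-m>i$. The sets $R_C\cup K_C$ of different clusters are also disjoint, since no two large sites form a bad pair. After a permutation of the indices, $\bH^>$ is thus the direct sum of a zero matrix and the matrices $\left(\begin{smallmatrix}0&\bB_C\\ \bB_C'&0\end{smallmatrix}\right)$, with $\bB_C$ restricted to $R_C\times K_C$. Now (F2) gives (ii).
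\end{proof}

Fix $u>0$. For $s\in\ZZ^2$, let $I_s$ be the indicator that $s$ is the first site $t\in s+\Lambda$ with $|X_t|>ub$. Define the window at $s$ by
\[
\bV_s=\big(b^{-1}X_{s+t}\,\ind{|X_{s+t}|>\delta b}\big)_{t\in\Lambda}\,.
\]

\begin{lemma}\label{lem:poisson}
For every continuous $\Phi:\RR^\Lambda\to[0,\infty)$,
\[
\EE\exp\Big(-\sum_{s\in D^\circ}I_s\,\Phi(\bV_s)\Big)\to\exp\Big(-c\,\theta\,u^{-\alpha}\,\EE\big[1-e^{-\Phi(u\bZ)}\big]\Big)\,.
\]
\end{lemma}

\begin{proof}
Put $M=|D^\circ|$ and $w=\bF(ub)$, so that $Mw\to cu^{-\alpha}$. Let $U_s=1-e^{-I_s\Phi(\bV_s)}$. Then $0\le U_s\le I_s$, and the $U_s$ have a common mean $\mu\le w$. Given $|X_0|>ub$, the array $(X_t/(ub))_{t\in\Lambda}$ converges in law to $\bY$, and it differs from $\bV_0/u$ by at most $\delta/u\to0$ in each entry. Since no $|Y_t|$ has an atom at $1$,
\[
\mu/w\to\EE\big[1-e^{-\Phi(u\bY)};\,\tau_1(\bY)=0\big]=\theta\,\EE\big[1-e^{-\Phi(u\bZ)}\big]\,.
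\]
Hence $(1-\mu)^M$ has the asserted limit. It remains to compare it with $\EE\prod_{s\in D^\circ}(1-U_s)$.

If $0<|s-t|\le m$, then $I_sI_t=0$. If $|s-t|>m$, then $X_s$ and $X_t$ are independent. So $\EE[U_sU_t]\le w^2$ whenever $s\ne t$.

Number the sites of $D^\circ$ from $1$ to $M$ and put $\Pi_k=\prod_{j\le k}(1-U_j)$, with $\Pi_0=1$. Given $k$, let $J$ be the set of $j<k$ whose site is within distance $3m$ of site $k$. Let $\Pi^*$ be the product $\Pi_{k-1}$ with the factors $j\in J$ left out. Since $U_s$ depends only on the field in $s+\Lambda$, the variable $\Pi^*$ is independent of $U_k$. Also $0\le\Pi^*-\Pi_{k-1}\le\sum_{j\in J}U_j$. Therefore
\begin{align*}
\big|\EE\Pi_k-(1-\mu)\EE\Pi_{k-1}\big|
&=\big|\EE\big[(U_k-\mu)(\Pi^*-\Pi_{k-1})\big]\big|\\
&\le\sum_{j\in J}\EE\big[(U_k+\mu)U_j\big]\le2(6m+1)^2w^2\,.
\end{align*}
Iterating over $k$ gives $|\EE\Pi_M-(1-\mu)^M|\le2(6m+1)^2Mw^2\to0$.
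\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $f$ be as in (F3). Choose $\varepsilon>0$ such that $f=0$ on $[-2\varepsilon,2\varepsilon]$, and put $u=\varepsilon/(m+1)$. For a finitely supported array $\bx$, let
\[
\Phi(\bx)=\sum_j\big(f(\sigma_j(\bx))+f(-\sigma_j(\bx))\big)\,.
\]
This function is shift invariant, and it is continuous on $\RR^\Lambda$. If $\bx$ is supported in an $(m+1)\times(m+1)$ square, then
\begin{equation}\label{eq:vanish}
\max_t|x_t|\le u\quad\Longrightarrow\quad\|\bx\|\le\varepsilon\quad\Longrightarrow\quad\Phi(\bx)=0\,.
\end{equation}

\medskip\noindent\emph{Removing the small entries.}
The number $\nu$ of sites $s\in D$ with $|X_s|>ub$ has bounded mean. By Lemma~\ref{lem:large} and \eqref{eq:vanish}, on $\Omega_n$ at most $2(m+1)\nu$ eigenvalues of $\bH^>$ lie outside $[-\varepsilon,\varepsilon]$. If also $\|\bH^<\|\le\varepsilon$, then by (F1) all other indices $j$ satisfy $f(\lambda_j(\bH))=f(\lambda_j(\bH^>))=0$, and
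\[
\big|\Tr f(\bH)-\Tr f(\bH^>)\big|\le2(m+1)\,\nu\sup_{|x-y|\le\|\bH^<\|}|f(x)-f(y)|\,.
\]
As $f$ is uniformly continuous on $\RR$, Lemma~\ref{lem:small} shows that $\Tr f(\bH)-\Tr f(\bH^>)\cip0$.

\medskip\noindent\emph{Summing over the clusters.}
Let $n$ be so large that $\delta<u$, and work on $\Omega_n$. If $s$ is large, then $s+\Lambda\subseteq D$, and the large sites in $s+\Lambda$ form the cluster $C$ of $s$. Thus $\bV_s$ is a shift of $\bB_C$. A cluster in which some $|X_s|$ exceeds $ub$ contains exactly one site with $I_s=1$, and there are no other such sites in $D^\circ$. The remaining clusters have $\Phi(\bB_C)=0$ by \eqref{eq:vanish}. So Lemma~\ref{lem:large} gives
\[
\Tr f(\bH^>)=\sum_C\Phi(\bB_C)=\sum_{s\in D^\circ}I_s\,\Phi(\bV_s)\,.
\]

\medskip\noindent\emph{Identifying the limit.}
The two preceding steps and Lemma~\ref{lem:poisson} yield
\[
-\log\EE e^{-\Tr f(\bH)}\to c\,\theta\,u^{-\alpha}\,\EE\big[1-e^{-\Phi(uL_Z\bQ)}\big]
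=c\,\theta\int_u^\infty\EE\big[1-e^{-\Phi(y\bQ)}\big]\,\alpha y^{-\alpha-1}\,dy\,,
\]
where the equality is Lemma~\ref{lem:polar}. By \eqref{eq:vanish}, the integral may be extended to $(0,\infty)$. The pairs $(P_i,\bQ_i)$ form a Poisson process whose intensity is the product of \eqref{eq:intensity} and the law of $\bQ$, and $N(f)=\sum_i\Phi(P_i\bQ_i)$. So the limit equals $-\log\EE e^{-N(f)}$, and (F3) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:cov}}\label{sec:proofcov}

Apply Proposition~\ref{prop:main} with
\[
d=p+n\,,\qquad D=\{1,\dots,p\}\times\{p+1,\dots,p+n\}\,,\qquad b=a_{np}\,.
\]
Since $p/n\to\gamma\in(0,\infty)$, condition \eqref{eq:domain} holds with $c=1$. By stationarity, $\bH$ has the law of $\left(\begin{smallmatrix}0&\bA\\ \bA'&0\end{smallmatrix}\right)$. By (F2), the positive eigenvalues of this matrix are the nonzero singular values of $\bA$. Restricting to $(0,\infty]$ gives the first limit, and the homeomorphism $x\mapsto x^2$ of $(0,\infty]$ gives the second. \qed

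\begin{thebibliography}{DHMX16}

\bibitem[ABP09]{ABP}
A.~Auffinger, G.~Ben Arous and S.~P\'ech\'e.
Poisson convergence for the largest eigenvalues of heavy tailed random matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 589--610.

\bibitem[AGG89]{AGG}
R.~Arratia, L.~Goldstein and L.~Gordon.
Two moments suffice for Poisson approximations: the Chen--Stein method.
\emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem[BCHJ21]{BCHJ}
B.~Basrak, Y.~Cho, J.~Heiny and P.~Jung.
Extreme eigenvalue statistics of $m$-dependent heavy-tailed matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 2100--2127.
Numbering refers to arXiv:1910.08511.

\bibitem[BP21]{BP}
B.~Basrak and H.~Planini\'c.
Compound Poisson approximation for regularly varying fields with application to sequence alignment.
\emph{Bernoulli} 27 (2021); arXiv:1809.00723.

\bibitem[BS09]{BS}
B.~Basrak and J.~Segers.
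Regularly varying multivariate time series.
\emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.

\bibitem[CHR13]{CHR}
A.~Chakrabarty, R.~S. Hazra and P.~Roy.
Maximum eigenvalue of symmetric random matrices with dependent heavy tailed entries.
arXiv:1309.1407.

\bibitem[DHMX16]{DHMX}
R.~A. Davis, J.~Heiny, T.~Mikosch and X.~Xie.
Extreme value analysis for the sample autocovariance matrices of heavy-tailed multivariate time series.
\emph{Extremes} 19 (2016), 517--547.

\bibitem[Dia22]{Dia}
S.~Diaconu.
More limiting distributions for eigenvalues of Wigner matrices.
arXiv:2203.08712.

\bibitem[DPS14]{DPS}
R.~A. Davis, O.~Pfaffel and R.~Stelzer.
Limit theory for the largest eigenvalues of sample covariance matrices with heavy-tails.
\emph{Stochastic Process. Appl.} 124 (2014), 18--50.

\bibitem[Han24]{Han}
Y.~Han.
Deformed Fr\'echet law for Wigner and sample covariance matrices with tail in crossover regime.
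arXiv:2402.05590.

\bibitem[Hoe63]{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[LY14]{LY}
J.~O. Lee and J.~Yin.
A necessary and sufficient condition for edge universality of Wigner matrices.
\emph{Duke Math. J.} 163 (2014), 117--173.

\bibitem[PS18]{PS}
H.~Planini\'c and P.~Soulier.
The tail process revisited.
\emph{Extremes} 21 (2018), 551--579.

\bibitem[Rek21]{Rek}
J.~Reker.
On the operator norm of a Hermitian random matrix with correlated entries.
arXiv:2103.03906.

\bibitem[Res87]{Res}
S.~I. Resnick.
\emph{Extreme Values, Regular Variation, and Point Processes.}
Springer, New York, 1987.

\bibitem[Sos99]{Sos99}
A.~Soshnikov.
Universality at the edge of the spectrum in Wigner random matrices.
\emph{Comm. Math. Phys.} 207 (1999), 697--733.

\bibitem[Sos04]{Sos04}
A.~Soshnikov.
Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails.
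\emph{Electron. Commun. Probab.} 9 (2004), 82--91.

\bibitem[Tao12]{Tao}
T.~Tao.
\emph{Topics in Random Matrix Theory.}
American Mathematical Society, Providence, 2012.

\end{thebibliography}

\end{document}
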